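\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Hess}{\mathrm{Hess}_{\H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem*{oss}{Remark}

\title[Siu's theorem on hypercomplex manifolds]{Siu's analyticity theorem on arbitrary hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quaternionic plurisubharmonic functions are the potentials of the quaternionic Calabi problem. We prove an analogue of Siu's analyticity theorem for them on every hypercomplex manifold, with no flatness or HKT assumption. The points where the Lelong number is at least $c>0$ lie on a locally finite union of hypercomplex submanifolds. Conversely, and unlike in the complex case, every direction in which the tangent function at a single point has positive Lelong number is tangent to such a submanifold. On hyperk\"ahler manifolds we deduce that the Lelong upper level sets of closed positive $(2p,0)$-currents are trianalytic. We also show that Lelong singularities along a submanifold restrict its normal Obata holonomy.
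\end{abstract}

\maketitle

\section{Introduction}
Let $(M,I,J,K)$ be a hypercomplex manifold of real dimension $4n$, and let $\nabla$ be its Obata connection \cite{Ob}, the torsion-free connection for which $I,J,K$ are parallel. We write $(I_0,I_1,I_2,I_3)=(\mathrm{Id},I,J,K)$ and let $\H$ act on $TM$ through these operators. A submanifold is \emph{hypercomplex} if its tangent spaces are quaternionic subspaces. Points are allowed. We fix a hyperhermitian metric $g$, with $(2,0)$-form $\Omega_0$.

Given a smooth q-real $(2,0)$-form $\Omega$, a function $\phi\in L^1_{\rm loc}(M)$ is \emph{quaternionic $\Omega$-plurisubharmonic} ($\Omega$-psh) if $\Omega+\partial\partial_J\phi\geq0$ as a current. Under the usual identification of q-real $(2,0)$-forms with hyperhermitian symmetric tensors \cite{AV06}, $\partial\partial_J\phi$ is a fixed positive multiple of
\[
\Hess\phi\,(X,Y)=\sum_{a=0}^3\nabla^2\phi(I_aX,I_aY)\,.
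\]

These functions are studied mainly because of the equation $(\Omega+\partial\partial_J\phi)^n=b\,{\rm e}^H\Omega_0^n$ in the conjecture of Alesker and Verbitsky \cite{AV10}. It was solved by Alesker \cite{A13} on flat hyperk\"ahler manifolds, where Gentili and Zhang \cite{GZ} treated general equations associated with a cone $\Gamma\subset\R^n$. Dinew and Sroka \cite{DS} solved it on hyperk\"ahler manifolds, and Gentili and Vezzoni \cite{GV} on locally conformally hyperk\"ahler ones. Gentili, Trusiani and Vezzoni \cite{GTV} obtained continuous solutions by pluripotential theory. Their work needs local flatness, and they raise the problem of removing it. The difficulty is basic: in $\H^n$ one studies a psh function by restricting it to quaternionic lines, whereas a curved hypercomplex manifold may contain no proper hypercomplex submanifold of positive dimension, even locally.

We do not settle the conjecture of Alesker and Verbitsky here. Our subject is the singularities of $\Omega$-psh functions in the presence of curvature. In complex geometry these are governed by Siu's theorem \cite{Siu}, which is the tool that turns degenerating solutions of Monge-Amp\`ere equations into subvarieties (see e.g.\ \cite{DP}).

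\medskip
The model singularity is $-|q|^{-2}$. We shall see that at every $x\in M$ the \emph{tangent}
\[
U_x(v)=\lim_{\sigma\to0}\sigma^2\phi(\exp_x\sigma v)\,,\qquad v\in T_xM\,,
\]
exists in the sense of distributions, where $\exp$ is the exponential map of $\nabla$. It is a psh function on $T_xM$, homogeneous of degree $-2$. The \emph{Lelong number} $\nu(\phi,x)$ is the mean of $-U_x$ over the unit sphere, and we set
\[
E_c(\phi)=\{x\in M\mid\nu(\phi,x)\geq c\}\,.
\]
The same definitions apply to the function $U_x$ on the flat space $T_xM$.

The closest earlier work concerns $\H^n$. Quaternionic Lelong numbers were introduced there by Wan and Wang \cite{WW}. Harvey and Lawson described the tangents in \cite{HL2}. In \cite{HL1} they proved that the sets of high density are discrete for all the cones $\Gamma$ except the positive orthant, which is our case. Chu \cite{Chu} stratified the singular set and estimated the size of the strata.

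\begin{teor}\label{teor_main}
Let $(M,I,J,K,g)$ be a hyperhermitian manifold, $\phi$ an $\Omega$-psh function, $x\in M$ and $c>0$. Then $E_c(U_x)$ is the union of finitely many (possibly zero) quaternionic subspaces $V_1,\dots,V_m$ of $T_xM$, and there is $\epsilon>0$ such that:
\begin{enumerate}
\item[(i)] each $Y_i=\exp_x(V_i\cap B_\epsilon)$ is a hypercomplex submanifold;
\item[(ii)] $E_{c-\epsilon}(\phi)\cap\exp_x(B_\epsilon)\subseteq Y_1\cup\dots\cup Y_m$;
\item[(iii)] $\nu(\phi,\exp_xv)\geq c\,{\rm e}^{-C_0|v|}$ for all $v\in V_i\cap B_\epsilon$.
\end{enumerate}
Here $C_0$ is a dimensional constant times the supremum of $|\nabla g|$ near $x$.
\end{teor}

In particular $\{\nu(\phi,\cdot)>0\}$ is a countable union of hypercomplex submanifolds. Some loss in (iii) is unavoidable, since replacing $g$ by ${\rm e}^fg$ multiplies $\nu$ by ${\rm e}^f$. The functions $-\sum_i\dist(\cdot,V_i)^{-2}$ on $\H^n$ show that every finite configuration of proper subspaces occurs.

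Parts (i) and (iii) have no complex counterpart: the tangent of $\log(|z_1|^2+|z_2|)$ is singular along a line, yet the function has an isolated pole. They also turn curvature into an obstruction to singularities. Hypercomplex submanifolds are totally geodesic, so $R^\nabla(V_i,V_i)V_i\subseteq V_i$. If no proper non-zero quaternionic subspace of $T_xM$ has this property, then $x$ is not an accumulation point of any $E_c(\phi)$.

\medskip
Our first application is Siu's theorem, in all degrees, on hyperk\"ahler manifolds. A closed subset is \emph{trianalytic} if it is complex analytic for $I$, $J$ and $K$ \cite{V95}. Let $1\leq p\leq n-1$ and $k=n-p$. A q-real $(2p,0)$-current $T$ is \emph{positive} if $T\wedge\alpha_1\wedge\dots\wedge\alpha_k\wedge\bar\Omega_0^n\geq0$ for all semipositive q-real $(2,0)$-forms $\alpha_i$. It is \emph{closed} if $\partial T=\partial_JT=0$. Following \cite{WW}, we put
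\[
m_T=T\wedge\Omega_0^k\wedge\bar\Omega_0^n\,,\qquad\nu(T,x)=\lim_{r\to0}r^{-4k}m_T(B(x,r))\,.
\]

\begin{teor}\label{teor_hk}
Let $(M,I,J,K,g)$ be a hyperk\"ahler manifold and $c>0$. Then $E_c(\phi)$ is trianalytic for every $\Omega$-psh function $\phi$. For every closed positive $(2p,0)$-current $T$, the set $\{\nu(T,\cdot)\geq c\}$ is trianalytic, of quaternionic dimension at most $n-p$.
\end{teor}

The second application concerns the submanifolds that can carry a pole. Every complex submanifold is, in a neighborhood of itself, the logarithmic pole of a quasi-plurisubharmonic function. In the quaternionic case there is an obstruction.

\begin{teor}\label{teor_hol}
Let $Y$ be a connected hypercomplex submanifold of a hyperhermitian manifold and $d=\dist(\cdot,Y)$. Suppose that an $\Omega$-psh function satisfies $-Cd^{-2}\leq\phi\leq-C^{-1}d^{-2}$ near $Y$. Then the normal bundle of $Y$ has a hyperhermitian metric which is parallel for the Obata connection.
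\end{teor}

\begin{cor}\label{cor}
If such a function exists near the diagonal of $M\times M$, then $(M,I,J,K)$ admits a compatible hyperk\"ahler metric.
\end{cor}

Sections \ref{Mon} and \ref{Blow} establish a monotonicity formula and study tangents. They follow the dimension reduction scheme of Federer \cite{Fed} and, in the flat limit, the restriction to lines used in \cite{HL2}. The core of the proof is in sections \ref{Hessian} and \ref{Prop}, where we construct the submanifolds. We maximize the density at a variable scale over transversal slices, and prove a minimum principle for the resulting function. The inequality behind it plays the role of Kiselman's minimum principle \cite{Ki}, but it does not come from a symmetry. Theorem \ref{teor_main} is proved in section \ref{Main} and the applications in section \ref{App}.

\section{Monotonicity formula}\label{Mon}
Our statements are local, so we work near a point $x_0$. Since $\phi$ is a subsolution of a linear elliptic equation, it is locally bounded above. Adding a smooth function, which does not affect tangents, we obtain
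\[
u\leq0\,,\qquad\Hess u\geq0\,.
\]
After scaling $g$ by a constant, we can find a neighborhood $O$ of $x_0$ and a cut-off function $\zeta$ such that, for all $x$ near $\bar O$, the map $\exp_x$ embeds $B_2$ in the domain of $u$, $\zeta=1$ on $\exp_x(B_{1/2})$, and $\zeta$ is supported in $\exp_x(B_1)$. We identify $T_xM$ with $\H^n$ through a smooth $\H$-linear orthonormal frame. For $0<\sigma\leq1$ let
\[
u_{x,\sigma}(v)=\sigma^2(\zeta u)(\exp_x\sigma v)\,,
\]
extended by zero to $\H^n$. Constants $C$ may depend on $u$, but not on $x\in O$ or $\sigma$.

Let $\cH(X,Y)=\sum_a\partial_{I_aX}\partial_{I_aY}u_{x,\sigma}$ be the flat quaternionic Hessian of $u_{x,\sigma}$. Let $\mu(X,Y)$ be the distribution $\sigma^4\zeta\,\Hess u(\tilde X,\tilde Y)$, written in the variable $v$, where $\tilde X,\tilde Y$ are parallel along the geodesics from $x$. Then $\mu$ is a measure with values in the \emph{semipositive} hyperhermitian forms on $\H^n$.

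In normal coordinates $z$ at $x$ we have $\tilde X=X+O(|z|^2)$, and the Christoffel symbols are $O(|z|)$. Integrating by parts we get, for unit $X,Y$ and smooth $\psi$,
\begin{equation}\label{err0}
\left|\int(\cH-\mu)(X,Y)\,\psi\right|\leq C\sigma^2\int_{B_{1/\sigma}}\sigma^2|u(\exp_x\sigma v)|\left(|\psi|+|v||D\psi|+|v|^2|D^2\psi|\right).
\end{equation}

Let $S_a$ be the derivative along the vector field $v\mapsto I_av$, and $S=S_0$. The adjoint of $S$ is $-(S+4n)$, and $S_1,S_2,S_3$ are skew-adjoint. We have
\begin{equation}\label{HS}
\cH(X,v)=\sum_{a=0}^3S_a\partial_{I_aX}u_{x,\sigma}\,,\qquad\cH(v,v)=\Big(S^2+2S+\sum_{a=1}^3S_a^2\Big)u_{x,\sigma}\,.
\end{equation}
Call $\psi$ \emph{invariant} if $\psi(qv)=\psi(v)$ for all $q\in\Sp(1)$. For such $\psi$,
\begin{equation}\label{inv}
\begin{split}
\int\cH(X,v)\,\psi&=-\int\partial_Xu_{x,\sigma}\,(S+4n)\psi\,,\\
\int\cH(v,v)\,\psi&=-\int(S+2)u_{x,\sigma}\,(S+4n)\psi\,.
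\end{split}
\end{equation}

Let $\mathcal K$ be the set of non-negative invariant functions in $C_c^\infty(\H^n)$. Let
\[
P(v)=c_n(1+|v|^2)^{-2n-1}\,,\qquad\text{normalized by }\int|v|^{-2}P=1\,.
\]
The reason for this exponent is identity \eqref{magic} below. Define
\[
\Theta(x,\sigma)=-\int u_{x,\sigma}P\,,\qquad\Theta_\psi(x,\sigma)=-\int u_{x,\sigma}\psi\quad(\psi\in\mathcal K)\,.
\]
These functions are smooth in $(x,\sigma)$. We often use the variable $\lambda=\log\sigma$.

\begin{lem}\label{lem_mon}
For $x\in O$ and $\sigma\leq1/2$:
\begin{enumerate}
\item[(a)] $\int_{B_R}|u_{x,\sigma}|\leq CR^{4n-2}$ and $|\mu|(B_R)\leq CR^{4n-4}$ for all $R>0$;
\item[(b)] $\partial_\sigma\Theta\geq-C$ and $\partial_\sigma\Theta_\psi\geq-C_\psi$;
\item[(c)] $\int(1+|v|)^{2-4n}\mu(v,v)\leq C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A(\sigma)=1+\sup_{\sigma\leq t\leq1}\Theta(x,t)$. For $1\leq R\leq1/\sigma$, the integral of $\sigma^2|u(\exp_x\sigma v)|$ over $B_R$ is at most $CA(\sigma)R^{4n-2}$. Since $\partial_\lambda u_{x,\sigma}=(S+2)u_{x,\sigma}$, formulas \eqref{err0} and \eqref{HS} give
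\begin{equation}\label{L}
0\leq L(\sigma):=\int\mu(v,v)P=-\partial_\lambda(\partial_\lambda-2)\Theta+O(\sigma^2A(\sigma))\,.
\end{equation}
Thus $\partial_\lambda(\sigma^{-2}\partial_\lambda\Theta)\leq CA$. Integrating between $\sigma$ and $1$ we find
\[
\partial_\sigma\Theta\geq-C\sigma(1+|\log\sigma|)A(\sigma)\geq-CA(\sigma)\,.
\]
Hence $A(\sigma)\leq C+C\int_\sigma^1A$, and $A$ is bounded by Gronwall's lemma. This proves the first bounds in (a) and (b). The same computation applies to $\Theta_\psi$. The bound on $|\mu|$ follows by testing \eqref{err0} with a cut-off function of scale $R$.

By (a), $\Theta$ and $\partial_\lambda\Theta$ are bounded. So \eqref{L} gives $\int_1^{1/\sigma}L(t\sigma)\,dt/t\leq C$. In terms of the measure $\mu$ at scale $\sigma$ we have $L(t\sigma)=t^{2-4n}\int\mu(v,v)P(v/t)$. Since $\int_1^{1/\sigma}t^{1-4n}P(v/t)\,dt\geq C^{-1}(1+|v|)^{2-4n}$ for $|v|\leq1/\sigma$, we obtain (c).
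\end{proof}

We say that $\psi$ has \emph{decay $m$} if $|D^i\psi|\leq C(1+|v|)^{-m-i}$ for $i\leq2$. Now \eqref{err0} becomes
\begin{equation}\label{err}
\int(\cH-\mu)(X,Y)\,\psi=
\begin{cases}
O(\sigma^2)&\text{if $\psi$ has decay }4n-1\,,\\
O(\sigma)&\text{if $\psi$ has decay }4n-2\,.
\end{cases}
\end{equation}

\begin{oss}
From now on we use only $\mu\geq0$, Lemma \ref{lem_mon} and \eqref{err}. These also hold if $u\in L^1_{\rm loc}$ satisfies, locally uniformly and for some $f\geq0$,
\begin{equation}\label{morrey}
\Hess u\geq-fg\,,\qquad\int_{B(x,r)}(|u|+f)\leq Cr^{4n-2}\,.
\end{equation}
Indeed, define $\mu$ from $\Hess u+fg$. Then \eqref{err0} holds with $|u|+f$ in place of $|u|$, and the proof of the lemma works with $A$ constant. So Theorem \ref{teor_main} will be proved under \eqref{morrey} as well.
\end{oss}

\section{Blow-up analysis}\label{Blow}
We write $(x_j,\sigma_j)\Rightarrow U$ if $\sigma_j\to0$ and $u_{x_j,\sigma_j}\to U$ as distributions. By Lemma \ref{lem_mon}(a), every sequence with $\sigma_j\to0$ has such a subsequence. By \eqref{err}, the measures $\mu$ converge to $\Hess U$. So $U$ is a psh function on $\H^n$, and we take its upper semicontinuous representative. It is non-positive, because it is subharmonic and its means over large balls tend to zero.

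Put $U_{y,t}=t^2U(y+t\,\cdot)$ and $\Theta^U(y,t)=-\int U_{y,t}P$. If $y_j\to y$ and $t_j\to t>0$, then
\[
(\exp_{x_j}\sigma_jy_j,\,t_j\sigma_j)\Rightarrow U_{y,t}\,.
\]
Moreover $\Theta(\exp_{x_j}\sigma_jy,t\sigma_j)\to\Theta^U(y,t)$ in $C^2_{\rm loc}$, since Lemma \ref{lem_mon}(a) controls the tails of the integrals. By Lemma \ref{lem_mon}(b), $\Theta^U(y,t)$ and $-\int U_{y,t}\psi$, $\psi\in\mathcal K$, are non-decreasing in $t$.

We call a limit $U$ a \emph{cone} if $U(qv)=|q|^{-2}U(v)$ for all $q\in\H^*$. Its \emph{density} $\nu(U)=\Theta^U(0,1)$ is the mean of $-U$ over the unit sphere. The set
\[
V(U)=\{y\in\H^n\mid U(y+\cdot)=U\}
\]
is then a quaternionic subspace.

\begin{lem}\label{lem_pinch}
\begin{enumerate}
\item[(a)] For each $x\in O$ the functions $u_{x,\sigma}$ converge to a cone $U_x$ as $\sigma\to0$. The functions $\nu(x)=\nu(U_x)$ and $-\int U_x\psi$, $\psi\in\mathcal K$, are upper semicontinuous in $x$.
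\item[(b)] Let $(x_j,R_j)\Rightarrow U$, where $U$ is a cone. If $\sigma_j\leq R_j$ and $\liminf\Theta(x_j,\sigma_j)\geq\nu(U)$, then $(x_j,\sigma_j)\Rightarrow U$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be any limit and $\bar W$ its average under $\Sp(1)$. On almost every quaternionic line $\ell$ through $0$, the function $W$ is subharmonic, non-positive and not identically $-\infty$. By the Riesz representation,
\begin{equation}\label{riesz}
W(q)=-b_\ell-\int_\ell|q-q'|^{-2}dm_\ell(q')\,,\qquad b_\ell\geq0\,,\quad m_\ell\geq0\,.
\end{equation}
The mean of $-r^2W$ over the sphere of radius $r$ in $\ell$ is $b_\ell r^2+\int\min(1,r^2/|q'|^2)\,dm_\ell$. If $\bar W$ is homogeneous of degree $-2$, this is constant in $r$. Then $b_\ell=0$ and $m_\ell$ is supported at $0$, so $W=\bar W$ is a cone.

(a) By Lemma \ref{lem_mon}(b), $\Theta_\psi(x,\sigma)$ has a limit as $\sigma\to0$. So all limits at $x$ have the same average, and this average is invariant under rescaling. Hence they all equal one cone. Finally $\nu(x)=\inf_\sigma(\Theta(x,\sigma)+C\sigma)$, and similarly for $\psi$.

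(b) Let $W$ be a subsequential limit of $u_{x_j,\sigma_j}$. Lemma \ref{lem_mon}(b) gives $\int W\psi\geq\int U\psi$ for all $\psi\in\mathcal K$, that is $\bar W\geq U$. By assumption $\int WP\leq\int UP$. Since $P>0$ we get $\bar W=U$, and so $W=U$.
\end{proof}

All our local results apply to a cone $U$, viewed as a psh function on $\H^n$. We write $U_y$ for its tangent at $y$.

\begin{lem}\label{lem_cone}
Let $U$ be a cone.
\begin{enumerate}
\item[(a)] The Hessian of $\Theta^U(\cdot,1)$ at $0$ is negative semidefinite, with kernel $V(U)$.
\item[(b)] For every $y$ we have $V(U_y)\supseteq V(U)+\H y$ and $U\leq U_y$. Hence $U_{y'}\leq U_y$ and $\nu(U,y')\geq\nu(U,y)$ for all $y'\in V(U_y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $\Theta^U(\cdot,1)$ is invariant, its second derivative at $0$ in the direction $X$ is $-\frac14\int\Hess U(X,X)P\leq0$. If this vanishes, the mollifications of $U$ are harmonic and non-positive on each translate of $\H X$. They are then constant on these lines, so $X\in V(U)$. The converse is clear.

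(b) By homogeneity $U_y=\lim_{s\to\infty}U(sy+\cdot)$, which gives the inclusion. Apply \eqref{riesz} to $W=U(y+\cdot)$. The spherical means of $-r^2W$ decrease to $m_\ell(\{0\})$ as $r\to0$. Hence $U_y=-m_\ell(\{0\})|q|^{-2}\geq W$ on almost every $\ell$. Since $y\in V(U_y)$, this means $U\leq U_y$.
\end{proof}

The second fundamental form $\alpha$ of a hypercomplex submanifold $Y$, with values in $TM/TY$, is symmetric and $\H$-linear. So $IJ\alpha(X,X')=\alpha(IX,JX')=JI\alpha(X,X')$. Therefore $\alpha=0$ and $Y$ is totally geodesic.

\begin{prop}\label{prop_par}
Let $Y$ be a hypercomplex submanifold. There are cones $U^Y_y$ on $T_yM$, $y\in Y$, invariant under parallel transport along $Y$, such that $U_y\leq U_y^Y$ for all $y\in Y$, with equality for almost every $y$.
\end{prop}
\begin{proof}
Let $\dim Y=4d$, and let $\mathcal F\to Y$ be the bundle of $\H$-linear isomorphisms $e\colon\H^n\to T_yM$ with $e(\H^d)=T_yY$. For $X\in\H^d$ let $B_X$ be the horizontal vector field on $\mathcal F$ projecting to $eX$. Fix $\psi\in\mathcal K$ and put
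\[
u_{e,\sigma}(v)=\sigma^2u(\exp_y\sigma ev)\,,\qquad m(e,\sigma)=-\int u_{e,\sigma}\psi\,.
\]
The estimates of section \ref{Mon} hold locally uniformly in $e$.

Let $e(t)$, over $y(t)$, be the flow line of $B_X$ through $e$. In the normal coordinates defined by $e$, the map $(t,z)\mapsto\exp_{y(t)}e(t)z$ equals $tX+z$ up to terms of third order. So $\sigma B_X$ acts on integrals of $u_{e,\sigma}$ against test functions as $\partial_X$ acts on $u_{e,\sigma}$, up to $O(\sigma^2)$. The same holds for its square. By \eqref{inv} and \eqref{err},
\begin{align*}
\int\mu(X,X)\psi&=-\sigma^2\sum_aB_{I_aX}^2m+O(\sigma^2)\,,\\
\int\mu(X,v)\psi&=-\sigma B_X(\partial_\lambda-2)m+O(\sigma^2)\,,\\
\int\mu(v,v)\psi&=-\partial_\lambda(\partial_\lambda-2)m+O(\sigma^2)\,.
\end{align*}
As $\sigma\to0$ we have $m\to m_0=-\int U_y(ev)\psi(v)\,dv$, while $\partial_\lambda m\to0$ and $\partial_\lambda^2m\to0$. The convergence is pointwise and locally bounded. Integrate the three lines against a non-negative test function on $\mathcal F$. The first is $O(\sigma^2)$ and the third is $o(1)$. By the Cauchy-Schwarz inequality the second is $o(\sigma)$. Thus $B_Xm_0=0$ as a distribution.

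The function $m_0$ is smooth along the fibres of $\mathcal F$, with locally bounded derivatives. So it agrees, on almost every fibre, with a locally Lipschitz function that is constant along horizontal curves. Let $\psi$ run over a countable dense subset of $\mathcal K$. We find that $y\mapsto U_y$ agrees almost everywhere with a weakly continuous parallel family of cones $U_y^Y$. The inequality follows from the semicontinuity in Lemma \ref{lem_pinch}(a).
\end{proof}

Parallel transport changes lengths at a rate bounded by $|\nabla g|$, and the density of a cone is a fixed multiple of its mean over the unit ball. So if $y,y'$ are joined by a curve of length $s$ in $Y$, then
\begin{equation}\label{lip}
\nu(y')\geq\nu(U^Y_{y'})\geq{\rm e}^{-C(n)s\sup|\nabla g|}\,\nu(U_y^Y)\,.
\end{equation}

\section{Hessian estimate}\label{Hessian}
Plurisubharmonicity bounds the trace of the Hessian of $\Theta$ on quaternionic lines. We need a bound on real $4$-planes that are only close to quaternionic lines. The Hessian has size $\sigma^{-2}$, so even a small tilt could produce an unbounded error. We show that, near a cone, this error is absorbed.

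Regard $\Theta$ as a function of $(x,\lambda)$, and let $\nabla^2\Theta$ be its Hessian for the product connection.

\begin{prop}\label{prop_hess}
Let $U$ be a cone. There is a constant $C$, depending only on $u$ and $U$, with the following property. Suppose that $(x_j,\sigma_j)\Rightarrow U$ and that the subspaces $N_j$ converge to $V(U)^\perp$. Let $l\in\R^4$ and $Y_a=I_aX+A_a$, $a=0,\dots,3$, where
\[
\sigma_j|l|\leq1\,,\qquad|X|\leq2\,,\qquad A_a\in N_j\,,\qquad|A_a|\leq1\,,\qquad\sum_aI_a^{-1}A_a=0\,.
\]
Then, for $j$ large independently of $l,X,A_a$, we have at $(x_j,\log\sigma_j)$
\[
\sum_a\nabla^2\Theta\big((Y_a,l_a),(Y_a,l_a)\big)\leq2|l|^2\partial_\lambda\Theta+4\sum_al_a\,d_x\Theta(Y_a-2A_a)+C(1+|l|)\,.
\]
\end{prop}
\begin{proof}
We drop the index $j$ and write $\hat u=u_{x,\sigma}$ and $w=\sigma l$. Set
\[
F(y,t)=-t^{-2}\Theta(\exp_x\sigma y,t\sigma)\,,\qquad F_0(y,t)=\int\hat u(y+tv)P(v)\,dv\,.
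\]
All derivatives are taken at $(0,1)$. We use the vectors $\xi_a=(I_aX,w_a)$ and $\eta_a=(Y_a,w_a)$, and the quantities
\[
Z(v)=X+\sum_bw_bI_b^{-1}v\,,\qquad G=\int\mu(Z,Z)P\,,\qquad\Lambda=\int\mu(v,v)|v|^2P\,.
\]
Both $G$ and $\Lambda$ are non-negative. Since $\cH$ is hyperhermitian,
\begin{equation}\label{Z}
\cH(I_aZ,v)=\cH(I_aX,v)+w_a\cH(v,v)\,.
\end{equation}
Note that $\Lambda\to0$ as $j\to\infty$. Indeed $\Hess U(v,v)=0$ by \eqref{HS}, and the region $|v|>R$ contributes $O(R^{-2})$ by Lemma \ref{lem_mon}(a).

\smallskip
{\bf Step 1.} The quaternionic part. By \eqref{inv} we have $\int\cH(X,v)P=\partial_t\partial_XF_0$ and $\int\cH(v,v)P=\partial_t^2F_0+3\partial_tF_0$. Expanding $\cH(Z,Z)$ and using \eqref{err}, we get
\begin{equation}\label{s1}
\sum_aD^2F_0(\xi_a,\xi_a)+3|w|^2\partial_tF_0=G+O(\sigma^2)\,.
\end{equation}

\smallskip
{\bf Step 2.} The mixed terms. For $A\in\H^n$ let $\psi_A=\langle v,A\rangle P$. Then $S_b\psi_A=-\psi_{I_bA}$ for $b=1,2,3$. Our choice of $P$ gives
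\begin{equation}\label{magic}
(S+4n+1)\psi_A=-\partial_AP\,.
\end{equation}
Integrating the first formula of \eqref{HS} by parts, we obtain
\[
\int\cH(X,v)\psi_A=-\partial_X\partial_AF_0+\beta(X,A)\,,\qquad\beta(X,A)=\sum_{b=0}^3\int\partial_{I_bX}\hat u\;\psi_{I_bA}\,.
\]
The bilinear form $\beta$ is $\Sp(1)$-invariant, so $\sum_a\beta(I_aX,A_a)=\beta(X,\sum_aI_a^{-1}A_a)=0$.

The adjoint of the second operator in \eqref{HS} acts on $\psi_A$ as $(S+4n-3)(S+4n+1)$. Hence
\[
\int\cH(v,v)\psi_A=\int(S+3)\hat u\;\partial_AP=-\partial_t\partial_AF_0-4\partial_AF_0\,.
\]
By \eqref{Z}, these two identities combine to
\[
\sum_a\Big(D^2F_0\big(\xi_a,(A_a,0)\big)+4w_a\partial_{A_a}F_0\Big)=-\sum_a\int\cH(I_aZ,v)\psi_{A_a}\,.
\]
The coefficients of $\cH$ on the right have decay $4n-1$. So we may replace $\cH$ by $\mu$ and apply the Cauchy-Schwarz inequality. With $|A|^2=\sum_a|A_a|^2$, this gives
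\begin{equation}\label{s2}
\Big|\sum_a\Big(D^2F_0\big(\xi_a,(A_a,0)\big)+4w_a\partial_{A_a}F_0\Big)\Big|\leq C|A|\sqrt{G\Lambda}+C\sigma^2\,.
\end{equation}

\smallskip
{\bf Step 3.} Comparison of $F$ with $F_0$. In normal coordinates at $x$, our orthonormal frame at the point $x'$ is $\mathrm{Id}+\omega(x')+O(|x'|^2)$. Here $\omega(x')$ is $\H$-linear and depends linearly on $x'$. In this frame
\[
\exp_{x'}^{-1}(x'+z)=z-\omega(x')z+\varrho(x',z)\,,
\]
where $\varrho$ is smooth, vanishes when $x'=0$ or $z=0$, and is of third order at the origin. Use this change of variables to write $F$ as the integral of $\hat u$ against a kernel. We find $F=F_0+\sigma F_1+F_2$, where
\[
F_1(y,t)=\int\hat u(y+tv)\,\gamma_y(v)\,dv\,,\qquad\gamma_y=-\mathrm{div}\big(P\,\omega(y)v\big)\,.
\]
The kernel of $F_2$ and its derivatives of order at most two at $(0,1)$ are $O(\sigma^2(1+|v|)P)$. So the $2$-jet of $F_2$ is $O(\sigma^2)$. Since $\gamma_y$ is linear in $y$, we have $\partial_tF_1=0$, $|DF_1|\leq C$ and
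\[
D^2F_1(\eta_a,\eta_a)=2\int(\partial_{I_aX}\hat u+w_aS\hat u)\,\gamma_{Y_a}+O(|A|)\,.
\]

The function $\gamma=\gamma_{Y_a}$ is invariant and has decay $4n+2$. So $\psi(v)=\int_0^1\gamma(sv)s^{4n-1}ds$ is invariant, has decay $4n$, and solves $(S+4n)\psi=\gamma$. By \eqref{inv} and \eqref{Z},
\[
\int(\partial_{I_aX}\hat u+w_aS\hat u)\,\gamma=-\int\cH(I_aZ,v)\psi-2w_a\int\hat u\,\gamma\,.
\]
Replacing $\cH$ by $\mu$ costs $O(\sigma)$. Since $\psi^2/P\leq C(1+|v|)^{2-4n}$, the Cauchy-Schwarz inequality and Lemma \ref{lem_mon}(c) give $|\int\mu(I_aZ,v)\psi|\leq C\sqrt G$. Therefore
\begin{equation}\label{s3}
|D^2F_1(\eta_a,\eta_a)|\leq C\big(\sqrt G+|A|+|w|+\sigma\big)\,.
\end{equation}

\smallskip
{\bf Step 4.} Conclusion. By Lemma \ref{lem_cone}(a) there is $\kappa=\kappa(U)>0$ such that $\sum_a\partial^2_{A_a}F_0\geq\kappa|A|^2$ for large $j$. From \eqref{s1}, \eqref{s2} and \eqref{s3} we obtain
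\begin{multline*}
\sum_aD^2F(\eta_a,\eta_a)+3|w|^2\partial_tF+8\sum_aw_a\partial_{A_a}F\\
\geq G+\kappa|A|^2-C|A|\sqrt{G\Lambda}-C\sigma\big(\sqrt G+|A|+|w|+\sigma\big)\,.
\end{multline*}
Once $\Lambda$ is small, the right-hand side is at least $-C\sigma(|w|+\sigma)$.

Finally we differentiate $\Theta(\exp_x\sigma y,{\rm e}^s\sigma)=-{\rm e}^{2s}F(y,{\rm e}^s)$. This gives $\sigma\,d_x\Theta=-d_yF$, $\partial_\lambda\Theta=-2F-\partial_tF$ and
\[
\sigma^2\nabla^2\Theta\big((Y_a,l_a),(Y_a,l_a)\big)=-D^2F(\eta_a,\eta_a)-4w_a\partial_{Y_a}F-w_a^2(4F+5\partial_tF)\,.
\]
Summing over $a$ and dividing by $\sigma^2$ proves the proposition.
\end{proof}

\section{Propagation of singularities}\label{Prop}
We shall use the standard fact that hypercomplex structures are real analytic, which follows from the twistor construction (see \cite{Ka,V99}). Hence $\nabla$ and $\exp$ are real analytic too.

\begin{prop}\label{prop_int}
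Let $U=U_{x_0}$. There is $\rho_0>0$ such that the following holds. If $c=\nu(U,y_0)>0$ and $V=V(U_{y_0})$, then $\exp_{x_0}(V\cap B_{\rho_0})$ is a hypercomplex submanifold, and
\[
\nu(\exp_{x_0}v)\geq c\,{\rm e}^{-C_0|v|}\qquad\text{for all }v\in V\cap B_{\rho_0}\,.
\]
\end{prop}
\begin{proof}
If $V=0$, then $y_0=0$ and there is nothing to prove. Otherwise we may assume $|y_0|=1$: if $y_0=0$, replace it by a unit vector of $V$. Put $U'=U_{y_0}$ and $N=V^\perp$. We use normal coordinates $x=(p,q)\in V\oplus N$ at $x_0$ and write $r=|p|$.

\smallskip
{\bf Step 1.} Good pairs. For small $\delta>0$, call $(x,\sigma)$ \emph{$\delta$-good} if
\begin{gather*}
0<r<\delta\,,\qquad|q|<2\delta r\,,\qquad\dist(p,\H y_0)<2\delta r\,,\\
0<\sigma\leq\delta r\,,\qquad\Theta(x,\sigma)\geq c-4\delta\,.
\end{gather*}
Suppose that $(x_j,\sigma_j)$ is $\delta_j$-good and $\delta_j\to0$. We claim that
\begin{equation}\label{good}
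(x_j,R_j)\Rightarrow U'\qquad\text{whenever }\sigma_j\leq R_j=o(r_j)\,.
\end{equation}
Along a subsequence, $x_j/r_j$ tends to a unit vector $y\in\H y_0$, and $U_y=U'$ by invariance. For fixed $t$ we have $(x_j,tr_j)\Rightarrow U_{y,t}$. So we can choose $t_j\to0$ slowly enough that $R_j\leq t_jr_j$ and $(x_j,t_jr_j)\Rightarrow U'$. Since $\Theta(x_j,R_j)\geq c-4\delta_j-CR_j$, Lemma \ref{lem_pinch}(b) gives \eqref{good}.

It follows that there is $\epsilon(\delta)$, tending to zero with $\delta$, such that two $\delta$-good pairs $(x,\sigma)$, $(x',\sigma')$ with $|x-x'|\leq5\delta r$ satisfy
\begin{equation}\label{sep}
|q-q'|\leq\epsilon(\delta)\big(|p-p'|+\sigma+\sigma'\big)\,.
\end{equation}
Indeed, given two sequences of such pairs with $\delta_j\to0$, apply \eqref{good} to both with $R_j=|x_j-x'_j|+\sigma_j+\sigma_j'$. Any limit $v$ of $(x_j'-x_j)/R_j$ satisfies $U'(v+\cdot)=U'$. So $v\in V$, that is $|q_j-q_j'|=o(R_j)$.

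By \eqref{good} and Lemma \ref{lem_cone}(a), if $\delta$ is small and $(x,\sigma)$ is $\delta$-good, then $\Theta((p,\cdot),\sigma)$ has negative definite Hessian on the closed ball of radius $2\epsilon(\delta)\sigma$ around $q$. Together with \eqref{sep}, this gives:
\begin{equation}\label{uniq}
\parbox{0.84\textwidth}{if a maximum point of $\Theta((p,\cdot),\sigma)$ on $\{|q|\leq\delta r\}$ yields a $\delta$-good pair, then it is the only maximum point, and the Hessian there is negative definite.}
\end{equation}

\smallskip
{\bf Step 2.} A family of scales. Let $\chi\geq-1$ be a smooth $\H^*$-invariant function on $V\setminus\{0\}$, with $\chi(y_0)=-1$, and $\chi\geq1$ where $\dist(p,\H y_0)\geq\delta r$. For $0<\rho\leq\delta^3$ put
\[
\eta(p)=\chi(p)+2(r/\rho)^{1/3}\,,\qquad\mathcal D=\{p\in V\setminus\{0\}\mid\eta(p)\leq1\}\,.
\]
On $\mathcal D$ we have $r\leq\rho$, $|\eta|\leq1$ and $|D^i\eta|\leq C_\delta r^{-i}$. For $0<\tau\leq1$ define
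\[
h(s)=\tfrac12\big(s+\sqrt{s^2+\tau^2}\big)\,,\qquad\sigma_\tau(p)=\theta\,r\,h(\eta(p))\,,\qquad\lambda(p)=\log\sigma_\tau(p)\,.
\]
Let $k=(\log h)'(\eta)=(\eta^2+\tau^2)^{-1/2}$. On $\mathcal D$,
\begin{equation}\label{k}
\begin{gathered}
k\geq1/\sqrt2\,,\qquad h\leq2\,,\qquad hk\leq1\,,\qquad|(\log h)''|\leq k^2\,,\\
|D\lambda|\leq C_\delta\,k/r\,,\qquad|D^2\lambda|\leq C_\delta\,k^2/r^2\,.
\end{gathered}
\end{equation}
Here and below $C_\delta$ is independent of $\rho$ and $\tau$. We fix $\theta=\theta(\delta)\leq\delta/2$ so small that $\sigma_\tau|D\lambda|\leq\delta$ and $\sigma_\tau^2|D^2\lambda|\leq\delta$. Set
\[
\Psi(p,q)=\Theta\big((p,q),\sigma_\tau(p)\big)+r^{1/3}\,,\qquad W_\tau(p)=\max_{|q|\leq\delta r}\Psi(p,q)\,.
\]
We shall prove that, if $\delta$ is small and $\rho$ is small in terms of $\delta$, then
\begin{equation}\label{claim}
W_\tau>c-2\delta\qquad\text{on }\mathcal D\,,\text{ for all }\tau\in(0,1]\,.
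\end{equation}

By Lemma \ref{lem_cone}(b), $\Theta^U(y,t)\geq c$ for all $y\in V$ and $t>0$. Hence
\begin{equation}\label{axis}
\liminf_{r\to0}\Theta((p,0),tr)\geq c\,,
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$. Take $\rho$ so small that $\Theta((p,0),tr)\geq c-\delta$ for $r\leq\rho$ and $\theta/5\leq t\leq2\theta$. Then $W_1\geq c-\delta$ on $\mathcal D$, and $W_\tau\geq c-\delta$ on $\{\eta=1\}$ for all $\tau$. By \eqref{axis}, also $W_\tau\geq c-\delta$ near the origin, locally uniformly in $\tau\in(0,1]$.

Suppose that \eqref{claim} fails, and take the largest $\tau$ for which it does. Then $W_\tau$ attains its minimum $c-2\delta$ at an interior point $p$ of $\mathcal D$. Let $x=(p,q)$ realize the maximum defining $W_\tau(p)$, and write $\sigma=\sigma_\tau(p)$. Both $(x,\sigma)$ and $((p,0),\theta r)$ are $\delta$-good, so $|q|<\delta r$ by \eqref{sep}. By \eqref{uniq} and the implicit function theorem, the maximum points over a neighborhood of $p$ form a smooth graph. The restriction of $\Psi$ to this graph has a minimum at $x$. Thus $d\Psi(x)=0$, and the Hessian $Q$ of $\Psi$ at $x$ is positive semidefinite on a subspace of dimension $\dim V$. In particular,
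\begin{equation}\label{index}
\text{$Q$ is not negative definite on any subspace of dimension }\dim N+1\,.
\end{equation}

\smallskip
{\bf Step 3.} The contradiction. Let $\Pi$ be parallel transport along the ray from $x_0$ to $x$. In our coordinates $\Pi=\mathrm{Id}+O(r^2)$. Put $N_*=\Pi N$ and $X_0=\Pi(p/r)$. The subspace $N_*$ is quaternionic.

By \eqref{good} and the choice of $\theta$, as $\delta\to0$ the form $\sigma^2Q$ tends to the Hessian of $\Theta^{U'}(\cdot,1)$ at $0$. This Hessian has kernel $V$ and is negative definite on $N$. So for small $\delta$ the form $Q$ is negative definite on $N_*$, and there are small vectors $B_a\in N_*$ such that $Y_a=I_aX_0+B_a$ is $Q$-orthogonal to $N_*$. By \eqref{index} we have $Q(Y_a,Y_a)\geq0$ for each $a$. With $X=X_0+\frac14\sum_bI_b^{-1}B_b$ we can write
\[
Y_a=I_aX+A_a\,,\qquad A_a\in N_*\,,\qquad\sum_aI_a^{-1}A_a=0\,.
\]

Let $l_a=d\lambda(Y_a)$ and $\mathcal Lf=\sum_a\nabla^2f(Y_a,Y_a)$. Then
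\[
0\leq\sum_aQ(Y_a,Y_a)=\sum_a\nabla^2\Theta\big((Y_a,l_a),(Y_a,l_a)\big)+\partial_\lambda\Theta\,\mathcal L\lambda+\mathcal L(r^{1/3})\,.
\]
By \eqref{good}, Proposition \ref{prop_hess} applies once $\delta$ is small. Since $d\Psi(x)=0$, we have $d_x\Theta=-\partial_\lambda\Theta\,d\lambda-d(r^{1/3})$. We obtain
\begin{equation}\label{key}
0\leq\mathcal B\,\partial_\lambda\Theta+\mathcal G+C(1+|l|)\,,
\end{equation}
where
\[
\mathcal B=\mathcal L\lambda-2|l|^2+8\sum_al_a\,d\lambda(A_a)\,,\qquad\mathcal G=\mathcal L(r^{1/3})-4\sum_al_a\,d(r^{1/3})(Y_a-2A_a)\,.
\]

The $V$-component of $Y_a$ is $I_ap/r+O(r^2)$, and that of $A_a$ is $O(r^2)$. The Christoffel symbols are $O(r)$. Let $f$ be a function of $p$ whose restriction to $\H p$ is radial, and denote radial derivatives by primes. Then
\begin{gather*}
df(Y_0)=f'+O(r^2|Df|)\,,\qquad df(Y_a)=O(r^2|Df|)\ \text{ for }a\geq1\,,\\
df(A_a)=O(r^2|Df|)\,,\qquad\mathcal Lf=f''+3f'/r+O(r^2|D^2f|+r|Df|)\,.
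\end{gather*}
This applies to $\lambda$ and to $r^{1/3}$. We have $\lambda'=1/r+k\eta'$, with $\eta'\geq\frac23r^{-2/3}$ and $\eta''<0$. By \eqref{k},
\begin{align*}
\mathcal B&\leq\lambda''+3\lambda'/r-2(\lambda')^2+C_\delta k^2\\
&=k(\eta''-\eta'/r)+\big((\log h)''(\eta)-2k^2\big)(\eta')^2+C_\delta k^2\\
&\leq k^2\big(C_\delta-\tfrac49r^{-4/3}\big)\,.
\end{align*}
So $\mathcal B\leq0$ if $\rho$ is small. Also $|\mathcal B|\leq C_\delta k^2/r^2$, and $\partial_\lambda\Theta\geq-C\sigma$ by Lemma \ref{lem_mon}(b). Since $\sigma k\leq r$, we get $\mathcal B\,\partial_\lambda\Theta\leq C_\delta k/r$. Next,
\[
\mathcal G\leq\tfrac79r^{-5/3}-\tfrac43r^{-2/3}\lambda'+C_\delta k\leq-\tfrac89k\,r^{-4/3}+C_\delta k\,.
\]
Finally $1+|l|\leq C_\delta k/r$. Thus \eqref{key} yields
\[
0\leq k\big(C_\delta r^{-1}-\tfrac89r^{-4/3}\big)\,.
\]
Since $r\leq\rho$, this is false for small $\rho$. This proves \eqref{claim}.

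\smallskip
{\bf Step 4.} The submanifold. The open set $\mathcal D'=\{\eta<0\}$ contains $ty_0$ for small $t>0$, and $\sigma_\tau\to0$ on it as $\tau\to0$. For $p\in\mathcal D'$, let $q(p)$ be a limit of maximum points as $\tau\to0$. By \eqref{claim} and Lemma \ref{lem_mon}(b), we have $\nu\geq c-3\delta$ on the graph $\Sigma$ of $q$. So $(x,\sigma)$ is $\delta$-good for every $x\in\Sigma$ and all small $\sigma$. By \eqref{sep}, $q$ is locally Lipschitz with constant $\epsilon(\delta)$.

Let $x\in\Sigma$ be a point of differentiability and $v\in T_x\Sigma$. Then $\Sigma$ contains points $x+tv+o(t)$, so $\Theta^{U_x}(v,s)\geq c-3\delta$ for every $s>0$. As $U_x$ is a cone, the same holds for $I_av$. Hence, for fixed $s$, the pair $(x+tI_av,st)$ is $\delta$-good when $t$ is small. By \eqref{sep}, the point $x+tI_av$ lies within $2st$ of $\Sigma$. Letting $t\to0$ and then $s\to0$ gives $I_av\in T_x\Sigma$.

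Take $I$-holomorphic coordinates at $x_0$ whose differential there is the identity. In them, $\Sigma$ is locally the graph of a Lipschitz map that satisfies the Cauchy-Riemann equations almost everywhere. Such a map is holomorphic. So $\Sigma$ is smooth, hence hypercomplex and totally geodesic.

Choose $x_\delta\in\Sigma$ and let $Y_\delta=\exp_{x_\delta}(T_{x_\delta}\Sigma\cap B_{\rho_0})$, where $\rho_0$ is a fixed small radius. This connected real analytic submanifold agrees with $\Sigma$ near $x_\delta$, so it is hypercomplex. By Proposition \ref{prop_par} we have $\nu(U^{Y_\delta}_{x_\delta})\geq c-3\delta$. Then \eqref{lip} gives
\[
\nu(\exp_{x_\delta}v)\geq(c-3\delta)\,{\rm e}^{-C_0|v|}\qquad\text{for }v\in T_{x_\delta}\Sigma\cap B_{\rho_0}\,.
\]
As $\delta\to0$ we have $x_\delta\to x_0$ and $T_{x_\delta}\Sigma\to V$. So $Y_\delta$ converges smoothly to $\exp_{x_0}(V\cap B_{\rho_0})$, which is therefore hypercomplex. The bound on $\nu$ passes to the limit by upper semicontinuity.
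\end{proof}

\section{Proof of Theorem \ref{teor_main}}\label{Main}
Fix $x=x_0$ and $c>0$, let $U=U_x$, and use normal coordinates at $x$. Put
\[
\mathcal V=\{V(U_y)\mid y\in\H^n,\ \nu(U,y)\geq c\}\,.
\]
By Lemma \ref{lem_cone}(b), $E_c(U)$ is the union of the members of $\mathcal V$.

\begin{lem}\label{lem_sub}
If $x_j\to0$ and $\liminf\nu(x_j)\geq c$, then some $V\in\mathcal V$ contains $x_j$ for infinitely many $j$.
\end{lem}
\begin{proof}
We pass to subsequences freely. Consider the following condition on $y\in\H^n$:
\begin{equation}\label{ind}
(x_j,R_j)\Rightarrow U_y\quad\text{and}\quad\dist(x_j,V(U_y))=o(R_j)\,,\qquad\text{for some }R_j\to0\,.
\end{equation}
It holds for $y=0$, with any $R_j\to0$ such that $|x_j|=o(R_j)$. By Lemma \ref{lem_mon}(b) it implies $\nu(U_y)\geq c$, so that $V=V(U_y)$ belongs to $\mathcal V$. Suppose that \eqref{ind} holds and that $d_j=\dist(x_j,V)>0$ for all $j$. We show that \eqref{ind} then holds for some $y'$ with $V(U_{y'})\supsetneq V$. This can happen only finitely many times, so the lemma follows.

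Let $p_j$ be the orthogonal projection of $x_j$ to $V$. Then $(p_j,R_j)\Rightarrow U_y$, and $\liminf\nu(p_j)\geq\nu(U_y)$ by Proposition \ref{prop_int}. Lemma \ref{lem_pinch}(b) gives $(p_j,d_j)\Rightarrow U_y$. Let $v\perp V$ be the limit of the unit vectors $(x_j-p_j)/d_j$. Let $W$ be the tangent of $U_y$ at $v$, and $V'=V(W)\supseteq V+\H v$. We have
\[
(x_j,d_j)\Rightarrow U_y(v+\cdot)\,,\qquad\dist(x_j,V')=o(d_j)\,.
\]
If $t_j\to0$ slowly enough, then $(x_j,t_jd_j)\Rightarrow W$ and $\dist(x_j,V')=o(t_jd_j)$.

It remains to show that $W=U_{y'}$ for some $y'$. By Lemma \ref{lem_cone}(b) we have $U\leq U_y\leq W$, so $U_{y'}\leq W$ for all $y'\in V'$. Apply Proposition \ref{prop_par} to the function $U$ along $V'\subset\H^n$. It gives a cone $W'$ with $U_{y'}\leq W'$ for all $y'\in V'$, and equality for almost all of them. Thus $W'\leq W$. On the other hand $y+tv\in V'$, so
\[
\nu(W')\leq\nu(U,y+tv)\leq\Theta^U(y+tv,st)\qquad\text{for all }s,t>0\,.
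\]
As $t\to0$ the right-hand side tends to $\Theta^{U_y}(v,s)$, which tends to $\nu(W)$ as $s\to0$. Hence $\nu(W')\leq\nu(W)$, and $W'=W$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{teor_main}$]
Suppose that $E_c(U)$ is not covered by finitely many members of $\mathcal V$. Let $L$ be a real subspace of least dimension such that $E_c(U)\cap L$ is not so covered. Then $L\neq0$, and $E_c(U)\cap L$ is not contained in finitely many proper subspaces of $L$. So it contains a sequence $x_j$ in which any $\dim L$ terms are linearly independent. Rescaling each term, we may assume $x_j\to0$. Proposition \ref{prop_int} gives $\liminf\nu(x_j)\geq c$. By Lemma \ref{lem_sub}, $L$ is contained in a member of $\mathcal V$, a contradiction.

Thus $E_c(U)=V_1\cup\dots\cup V_m$ with $V_i\in\mathcal V$. Parts (i) and (iii) follow from Proposition \ref{prop_int}. If (ii) failed for all small $\epsilon$, there would be points $x_j\to0$ outside $E_c(U)$ with $\liminf\nu(x_j)\geq c$. This contradicts Lemma \ref{lem_sub}.
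\end{proof}

\section{Proof of Theorems \ref{teor_hk} and \ref{teor_hol}}\label{App}
\begin{proof}[Proof of Theorem $\ref{teor_hk}$]
Here $\nabla$ is the Levi-Civita connection, so $C_0=0$. By Theorem \ref{teor_main}, near each point the closed set $E_c(\phi)$ equals $Y_1\cup\dots\cup Y_m$. Hence it is trianalytic. The same holds for functions satisfying \eqref{morrey}.

We reduce the case of currents to this one by a quaternionic version of Skoda's potential \cite{Sk}. We work in a small convex ball and omit the factor $\bar\Omega_0^n$ from integrals. This factor is parallel, so Stokes' theorem holds for $\partial$ and $\partial_J$.

\smallskip
{\bf Step 1.} Monotonicity. Fix $x$ and let $d=\dist(x,\cdot)$. Let $\pi$ be the hyperhermitian form of the orthogonal projection onto $\H\nabla d$, and $\Omega_\pi$ its $(2,0)$-form. Define $s$ by $s\,m_T=k\,T\wedge\Omega_\pi\wedge\Omega_0^{k-1}$. Since $\Omega_\pi^2=0$, we have $(1-s)m_T=T\wedge(\Omega_0-\Omega_\pi)^k$. So $0\leq s\leq1$. For a smooth function $\gamma$,
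\[
\Hess\gamma(d^2)=8\gamma'g+4d^2\gamma''\pi+O(d^2|\gamma'|)\,.
\]
Let $F$ be smooth and vanish outside a small neighborhood of $0$. Applying Stokes' theorem to $T\wedge\partial\partial_J\gamma(d^2)\wedge\Omega_0^{k-1}$ with $\gamma'=F$, we get
\begin{equation}\label{stokes}
\int\big(2kF(d^2)+s\,d^2F'(d^2)\big)\,dm_T=O\Big(\int d^2|F(d^2)|\,dm_T\Big)\,.
\end{equation}
Take $F(t)=F_0(t/r^2)$, where $F_0\geq0$ is non-increasing, and let $m(r)=\int F(d^2)\,dm_T$. Since $s\leq1$, \eqref{stokes} gives $rm'\geq(4k-Cr^2)m$. Hence ${\rm e}^{Cr^2}r^{-4k}m_T(B(x,r))$ is non-decreasing. In particular $\nu(T,x)$ exists, and $m_T(B(x,r))\leq Cr^{4k}$ locally uniformly.

Let $\chi$ be a cut-off function, and let $x$ range over a small ball near which $\chi=1$. Put
\[
f(x)=\int\chi\,d^{-4k-2}\,dm_T\,,\qquad f_0(x)=1+\int\chi\,d^{-4k}\,dm_T\,.
\]
Since $4k+2<4n$, the mass bound gives $\int_{B(x,r)}f\leq Cr^{4n-2}$. For every $\rho\in(0,1)$ we also have $f_0\leq\rho^2f+C\rho^{-4k}$. So $\sigma^2f_0(\exp_x\sigma v)\to0$ in $L^1_{\rm loc}$ as $\sigma\to0$.

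\smallskip
{\bf Step 2.} The potential. On $M\times M$ let $\Phi_\epsilon(x,y)=-(\dist(x,y)^2+\epsilon^2)^{-1}$. Identify $T_xM$ with $T_yM$ by parallel transport. The real Hessian of $d^2$ at $(X,Y)$ is $2|X-Y|^2+O(d^2(|X|^2+|Y|^2))$. It follows that
\[
\partial\partial_J\Phi_\epsilon=\alpha_\epsilon+O(d^{-2})\,,\qquad\alpha_\epsilon\geq0\,,\qquad|\alpha_\epsilon|\leq Cd^{-4}\,,
\]
uniformly in $\epsilon$. Integrating in the variable $y$, define
\[
u_\epsilon(x)=\int_y\chi(y)\,T(y)\wedge\Phi_\epsilon\,(\partial\partial_J\Phi_\epsilon)^k\,.
\]
Fibre integration commutes with $\partial\partial_J$, and $T$ is closed. The terms containing derivatives of $\chi$ are bounded. Therefore
\[
\partial\partial_Ju_\epsilon=\int_y\chi\,T\wedge\alpha_\epsilon^{k+1}+O(1+f)\geq-C(1+f)\,\Omega_0\,.
\]
By dominated convergence, $u_\epsilon$ converges in $L^1_{\rm loc}$ to a function $u$ with $|u|\leq Cf$. So $u$ satisfies \eqref{morrey}.

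\smallskip
{\bf Step 3.} Its Lelong numbers. In the variable $y$ we have $\Hess\Phi_0=8d^{-4}(g-\pi)+O(d^{-2})$. Hence, wherever $f(x)<\infty$,
\[
u(x)=-a\int\chi\,(1-s)\,d^{-4k-2}\,dm_T+O(f_0)\,,
\]
with $a=a(k)>0$. Use \eqref{stokes} with $F(t)$ equal to $(t+\epsilon^2)^{-2k-1}$ times a cut-off, and let $\epsilon\to0$. We get $\int\chi\,(2k-(2k+1)s)\,d^{-4k-2}dm_T=O(f_0)$. So
\[
u=-\frac{a}{2k+1}\,f+O(f_0)\,.
\]
Take a non-zero radial $\psi\in\mathcal K$, and let $K(|y|)=\int|v-y|^{-4k-2}\psi(v)\,dv$. The function $K$ is positive, continuous and $O(t^{-4k-2})$ at infinity. By Step 1,
\[
\lim_{\sigma\to0}\int\sigma^2f(\exp_x\sigma v)\psi(v)\,dv=\lim_{\sigma\to0}\sigma^{-4k}\int\chi\,K(d/\sigma)\,dm_T=\nu(T,x)\int_0^\infty K(t)\,d(t^{4k})\,.
\]
Thus $\nu(u,x)$ is a fixed positive multiple of $\nu(T,x)$, and $\{\nu(T,\cdot)\geq c\}$ is trianalytic. By the usual density theorem for Radon measures, this set has locally finite $4k$-dimensional Hausdorff measure. This gives the bound on its dimension.
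\end{proof}

\begin{proof}[Proof of Theorem $\ref{teor_hol}$]
Choose $y\in Y$ with $U_y=U_y^Y$, as in Proposition \ref{prop_par}. The hypothesis gives
\[
-C\dist(v,T_yY)^{-2}\leq U_y(v)\leq-C^{-1}\dist(v,T_yY)^{-2}\,.
\]
So the image of $\{U_y<-1\}$ in $T_yM/T_yY$ is a bounded neighborhood of the origin. It is preserved by parallel transport along loops in $Y$. Hence the normal holonomy group has compact closure. Averaging a hyperhermitian inner product over this closure gives the parallel metric.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
The diagonal is a hypercomplex submanifold of $M\times M$, and its normal bundle is $TM$ with the Obata connection. By Theorem \ref{teor_hol}, each component of $M$ has a $\nabla$-parallel hyperhermitian metric. Since $\nabla$ is torsion-free, this metric is hyperk\"ahler.
\end{proof}

\end{document}
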